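# A short proof of the Möbius invertibility theorems for generalized rank invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clause, Kim and Mémoli proved that the generalized rank invariant of a finitely presented $d$-parameter persistence module is Möbius invertible for $d\le2$, and need not be for $d\ge3$. They also proved that over $\mathbb R^d$ the inverse, whenever it exists, is the one computed on the grid of a minimal presentation. We give short, self-contained proofs of all three statements. One pigeonhole lemma yields both the grid theorem and a counterexample with two generators and one relation. We also show that the grid theorem fails over $\mathbb Z^d$ for $d\ge3$, which answers a question they left open.

## 1. Statements and previous work

Let $P$ be $\mathbb Z^d$ or $\mathbb R^d$ with the product order. A *module* $M$ is a functor from $P$ to finite-dimensional vector spaces over a field $k$.

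A subset of a poset is *connected* if it is nonempty and any two of its points are joined by a *path* in it, that is, a finite sequence whose consecutive terms are comparable. It is *convex* if it contains $y$ whenever it contains $x$ and $z$ with $x\le y\le z$. An *interval* is a convex connected subset.

For connected $A\subseteq P$, the *generalized rank* [KM] is
$$r(A)=r_M(A)=\operatorname{rank}\big(\varprojlim M|_A\to\varinjlim M|_A\big).$$
The limit consists of the *sections* over $A$: the families $(v_x\in M_x)_{x\in A}$ compatible with the structure maps. The displayed map sends a section to the class of any one of its entries.

Following [CKM], call $r$ *Möbius invertible* if there is an integer-valued function $\delta$ on intervals such that, for every interval $I$,
$$r(I)=\sum_{J\supseteq I}\delta(J),\qquad\text{with finitely many nonzero terms.}\tag{1}$$
The inverse $\delta$ is unique. Indeed, if two inverses differ at $I$, choose a maximal interval among the finitely many that contain $I$ and at which they differ. Equation (1) for that interval gives a contradiction.

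Suppose that $M$ is finitely presented, and exclude the trivial case $M=0$. A *grid* for $M$ is a finite set $Q=Q_1\times\dots\times Q_d\subseteq P$ containing the degrees of all generators and relations of some finite presentation. The *minimal grid* is the smallest such set for a minimal presentation. Put
$$X=\{x\in P:x\ge\min Q\},\qquad \pi:X\to Q,\quad \pi(x)=\max\{q\in Q:q\le x\}.$$
The fibres of $\pi$ are the *blocks*. A *grid interval* is a set $\pi^{-1}(K)$, where $K$ is an interval of $Q$. Let $\delta_Q$ be the ordinary Möbius inverse of $r$ on the finite poset of grid intervals, extended by zero to all other intervals. Thus $\delta_Q$ satisfies (1) whenever $I$ is a grid interval.

**Theorem A** (Clause–Kim–Mémoli). *In (i) and (ii), let $M$ be a finitely presented module and $Q$ any grid for it, for example the minimal grid.*

*(i) If $d\le2$, then $r_M$ is Möbius invertible, with inverse $\delta_Q$.*

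*(ii) If $P=\mathbb R^d$, with $d$ arbitrary, and $r_M$ is Möbius invertible, then its inverse is $\delta_Q$.*

*(iii) For every $d\ge3$, there are finitely presented modules over $\mathbb Z^d$ and over $\mathbb R^d$ whose generalized rank is not Möbius invertible.*

These are Theorem 3(iii) with its refinement in §3.4, Theorem 5, and Theorem 2(ii) of [CKM]. To my knowledge, the proofs there are the only previous ones. Botnan, Oppermann and Oudot [BOO, Corollary 3.18] had asserted invertibility over half-open intervals in all dimensions, and [CKM] refutes that assertion.

### What is new

The main contribution is a simpler proof of Theorem A, which uses no result of [CKM].

- The proof of (ii) in [CKM] has twelve claims, preceded by propositions on slices and deformations. An appendix redoes eight of the claims for a second case. The proof in Section 3 is one application of the pigeonhole principle to a sequence of deformations. It needs no analysis of slices or of the signs of $\delta$, and no proof that the deformed intervals are distinct or incomparable.
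- The planar case analysis for (i) is replaced by one observation about the median of three points (Section 4).
- For (iii), a single module with two generators and one relation works over both $\mathbb Z^d$ and $\mathbb R^d$. No maximal intervals have to be identified (Section 5).

The remark after Theorem 5 of [CKM] leaves open whether (ii) holds over $\mathbb Z^d$. By (i), it does for $d\le2$. The following new result settles the remaining cases.

**Theorem B.** *For every $d\ge3$, there is a finitely presented $\mathbb Z^d$-module whose generalized rank is Möbius invertible, with inverse different from $\delta_Q$ for its minimal grid $Q$.*

### Borrowed ideas

From [CKM] I take the notion of a rank-critical interval, the idea of collapsing one coordinate inside a block, the projection of planar paths into a rectangle, and the use of two independent lines in $k^2$ as an obstruction. The plan of Section 4, which compares an interval with the convex hull of its image, is that of [BOO, §3]. It is an instance of the theory of initial and final functors [Mac, IX.3], also applied to generalized ranks in [DKM, BDL].

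## 2. Three lemmas

We use two immediate facts. Preimages of convex sets under order-preserving maps are convex. Connected components of convex sets are intervals.

For an order-preserving map $f:A\to B$ between connected subsets of $P$, the limit-to-colimit map over $B$ factors as
$$\varprojlim M|_B\longrightarrow\varprojlim (M\circ f)\longrightarrow\varinjlim (M\circ f)\longrightarrow\varinjlim M|_B.\tag{2}$$
Taking $f$ to be an inclusion gives *monotonicity* [KM]: $r(A)\ge r(B)$ if $A\subseteq B$.

Let $Q$ be a grid for $M$. The module vanishes outside $X$, so every interval of positive rank lies in $X$. For $x\in X$, the generators and relations of degree $\le x$ are exactly those of degree $\le\pi(x)$. We may therefore identify
$$M|_X=M|_Q\circ\pi.$$
Call a map $f$ between subsets of $X$ *admissible* if it is order-preserving and $\pi f=\pi$.

**Lemma 1.**

*(a) If $f:A\to B$ is admissible and $A,B$ are connected, then $r(A)\ge r(B)$.*

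*(b) Let $Y\subseteq X$, and let $g:X\to Y$ and $h:Y\to X$ be admissible. Suppose that $gh=\mathrm{id}_Y$ and that every $x\in X$ is comparable with $hg(x)$. If $L$ is an interval of the poset $Y$, then $g^{-1}(L)$ is an interval of $P$ and $r(g^{-1}(L))=r(L)$.*

*Proof.* (a) We have $M\circ f=M|_A$, so (2) applies.

(b) The set $g^{-1}(L)$ is convex. It contains the connected set $h(L)$, and each of its points $x$ is comparable with $hg(x)\in h(L)$. Hence it is connected. Apply (a) to $g:g^{-1}(L)\to L$ and to $h:L\to g^{-1}(L)$. ∎

Take $g=\pi$ and let $h$ be the inclusion of $Q$. We find that grid intervals are indeed intervals, and that
$$r(\pi^{-1}(K))=r(K)\qquad\text{for every interval $K$ of $Q$.}\tag{3}$$
In particular, $\delta_Q$ is the Möbius inverse for the finite diagram $M|_Q$, transported by $K\mapsto\pi^{-1}(K)$.

For an interval $I\subseteq X$, put
$$K_I=\{q\in Q:\pi(x)\le q\le\pi(y)\text{ for some }x,y\in I\},\qquad \widehat I=\pi^{-1}(K_I).$$
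The set $K_I$ is the convex hull in $Q$ of the connected set $\pi(I)$, so it is an interval of $Q$. Thus $\widehat I$ is the smallest grid interval containing $I$.

**Lemma 2.** *The function $\delta_Q$ is a Möbius inverse of $r$ if and only if $r(I)=r(\widehat I)$ for all intervals $I\subseteq X$.*

*Proof.* If $I\not\subseteq X$, both $r(I)$ and $\sum_{J\supseteq I}\delta_Q(J)$ vanish. If $I\subseteq X$, then $I$ and $\widehat I$ lie in the same grid intervals, so this sum equals $r(\widehat I)$. ∎

The third lemma holds for any module. Call an interval $L$ *critical* if every interval properly containing it has rank less than $r(L)$.

**Lemma 3** (Pigeonhole lemma). *Suppose that $r$ is Möbius invertible.*

*(a) For any infinite sequence of intervals $(I_n)$ with a common point, there are $m<n$ and an interval $J\supseteq I_m\cup I_n$ with $r(J)=r(I_n)$.*

*(b) Every interval lies in a critical interval of the same rank.*

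*Proof.* Call an interval a *bar* if $\delta$ is nonzero on it. Fix $p\in P$. For an interval $I\ni p$, intersect all bars containing $I$ (the empty intersection is $P$), and let $I^+$ be the component of the intersection that contains $p$. Then $I^+$ is an interval containing $I$, and $I$ and $I^+$ lie in the same bars. Hence $r(I^+)=r(I)$.

By (1) for $\{p\}$, only finitely many bars contain $p$. So $I^+$ takes only finitely many values as $I$ ranges over the intervals containing $p$.

For (a), let $p$ be the common point and choose $m<n$ with $I_m^+=I_n^+$.

For (b), given $I$, choose $p\in I$. Among the finitely many intervals $J^+$ with $J\supseteq I$ and $r(J)=r(I)$, let $L$ be maximal. If an interval $J\supseteq L$ has the same rank as $L$, then $L\subseteq J\subseteq J^+=L$. So $L$ is critical. ∎

## 3. The grid theorem: proof of Theorem A(ii)

Let $P=\mathbb R^d$, and suppose that $r$ is Möbius invertible.

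**Proposition 4.** *Every critical interval $L$ of positive rank is a union of blocks.*

*Proof.* We have $L\subseteq X$. Blocks are products of real intervals, so it suffices to prove the following: if $x\in L$, and $y$ lies in the same block and differs from $x$ in exactly one coordinate, then $y\in L$. After renumbering coordinates, write $x=(s,z)$ and $y=(t,z)$. Both $s<t$ and $s>t$ are allowed.

Put $w_n=s+2^{-n}(t-s)$. For $n\ge1$, let $\gamma_n:\mathbb R\to\mathbb R$ be the continuous function that is

- equal to $s$ between $s$ and $w_n$,
- affine between $w_n$ and $w_{n-1}$,
- equal to $t$ between $w_{n-1}$ and $t$,
- the identity elsewhere.

It is a nondecreasing surjection, so each of its right inverses is increasing. Both $\gamma_n$ and its right inverses map the segment between $s$ and $t$ into itself and fix all other points.

Let $g_n:X\to X$ apply $\gamma_n$ to the first coordinate. Since $x$ and $y$ lie in one block, $g_n$ is admissible, and so is the map $h$ that applies any right inverse of $\gamma_n$ to the first coordinate. Points differing in at most one coordinate are comparable. By Lemma 1(b),
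$$L_n=g_n^{-1}(L)$$
is therefore an interval of rank $r(L)$. Every $L_n$ contains $x$. By Lemma 3(a), there are $m<n$ and an interval
$$J\supseteq L_m\cup L_n\qquad\text{with } r(J)=r(L)>0.$$

Now $\gamma_m(w_m)=s$ and $\gamma_n(w_m)=t$. Choose a right inverse of $\gamma_n$ that sends $t$ to $w_m$, and let $h:X\to X$ be the corresponding map. Then
$$h(L)\subseteq L_n\ \text{ because } g_nh=\mathrm{id},\qquad h(y)\in L_m\ \text{ because } g_mh(y)=x.$$
So the convex set $h^{-1}(J)$ contains $L\cup\{y\}$, which is connected because $y$ is comparable with $x$. Let $L'$ be the component of $h^{-1}(J)$ containing $L\cup\{y\}$. It is an interval, and Lemma 1(a) applied to $h:L'\to J$ gives
$$r(L')\ge r(J)=r(L).$$
Since $L$ is critical, $L'=L$. Hence $y\in L$. ∎

By Lemma 2, it remains to check that $r(I)=r(\widehat I)$ for each interval $I\subseteq X$. If $r(I)=0$, this follows from monotonicity. Otherwise, Lemma 3(b) gives a critical interval $L\supseteq I$ of the same positive rank.

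By Proposition 4, $L=\pi^{-1}(\pi(L))$ and $\pi(L)=L\cap Q$. This last set is connected and convex in $Q$, so $L$ is a grid interval. Thus $I\subseteq\widehat I\subseteq L$, and monotonicity gives $r(I)=r(\widehat I)$. This proves Theorem A(ii). ∎

## 4. At most two parameters: proof of Theorem A(i)

Let $d\le2$, and let $I\subseteq X$ be an interval. Write $K=K_I$. By (3) and Lemma 2, it suffices to show that $r(I)=r(K)$.

**Step 1: $I$ contains the coordinatewise median $\mu(a,b,c)$ of any $a,b,c\in I$.** In each coordinate, at most one of the three points exceeds the median. There are at most two coordinates, so one of the three points is $\le\mu(a,b,c)$. Likewise, one is $\ge\mu(a,b,c)$. Convexity gives the claim.

**Step 2: for $q\in K$, the sets**
$$I_{\le q}=\{x\in I:\pi(x)\le q\},\qquad I_{\ge q}=\{x\in I:\pi(x)\ge q\}$$
**are connected.** They are nonempty by the definition of $K$. Let $a,b$ lie in one of them, and join $a$ to $b$ by a path in $I$. The map $c\mapsto\mu(a,b,c)$ preserves order and fixes $a$ and $b$. By Step 1, it sends this path to another path from $a$ to $b$ in $I$. Each coordinate of each point of the new path lies between the corresponding coordinates of $a$ and $b$. Since $\pi$ acts coordinatewise, the new path stays in the set under consideration.

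**Step 3: the ranks agree.** Apply (2) to $\pi:I\to K$:
$$\varprojlim M|_K\xrightarrow{\ \alpha\ }\varprojlim M|_I\longrightarrow\varinjlim M|_I\xrightarrow{\ \beta\ }\varinjlim M|_K.$$
Let $(v_x)$ be a section over $I$. For $q\in K$, choose $x\in I_{\le q}$ and let $v'_q$ be the image of $v_x$ under $M_x=M_{\pi(x)}\to M_q$. Comparable choices of $x$ give the same vector, so by Step 2 all choices do. Hence $(v'_q)$ is a section over $K$, and $\alpha$ sends it to $(v_x)$. So $\alpha$ is surjective.

Dually, a linear functional on $\varinjlim M|_I$ is a compatible family of functionals $\lambda_x:M_x\to k$. For $q\in K$, compose $M_q\to M_{\pi(x)}=M_x$ with $\lambda_x$, for any $x\in I_{\ge q}$. By Step 2 the choice of $x$ does not matter, and we obtain a compatible family over $K$ that pulls back to $(\lambda_x)$. So every functional factors through $\beta$, and $\beta$ is injective.

The composite and the middle map therefore have the same rank, that is, $r(K)=r(I)$. ∎

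## 5. Counterexamples

For $S\subseteq P$, let $S^\uparrow$ be the set of points that are $\ge$ some point of $S$. Sets of this form are *up-sets*. We pad tuples with zeros to length $d$.

Given up-sets $U$, $V$ and $W\subseteq U\cap V$, define a module $M(U,V,W)$ as follows. Its space at $x$ has a generator $u$ if $x\in U$, a generator $v$ if $x\in V$, and the relation $u=v$ if $x\in W$. The structure maps send $u$ to $u$ and $v$ to $v$.

**Lemma 5.** *Let $M=M(U,V,W)$, and let $I$ be an interval.*

*(a) Suppose that $A\subseteq U$ and $B\subseteq V$ are up-sets with $I\subseteq A\cup B$ and $I\cap A\cap B\subseteq W$. Then $r(I)\ge1$.*

*(b) Suppose that $I$ contains $a\in U\setminus V$, $b\in V\setminus U$ and their join $a\vee b$, and that $a\vee b\notin W$. Then $r(I)=0$.*

*Proof.* (a) Taking $u$ on $I\cap A$ and $v$ on $I\cap B$ defines a section over $I$. The rule $u,v\mapsto1$ defines a functional on the colimit, and it sends the class of this section to $1$.

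(b) The entry of a section at $a\vee b$ is both a multiple of $u$ and a multiple of $v$. These vectors are independent there, so the entry is zero. ∎

### Proof of Theorem A(iii)

Let $d\ge3$, and let $M=M(U,V,W)$ with
$$U=\{(1,0,0)\}^\uparrow,\qquad V=\{(0,1,0)\}^\uparrow,\qquad W=\{(1,1,1)\}^\uparrow.$$
This module has two generators and one relation. For integers $n\ge2$, put
$$B_n=\{(0,1,1),(0,n,0)\}^\uparrow\subseteq V,\qquad I_n=(U\cup B_n)\setminus\{(1,n,0)\}^\uparrow.$$
The set $I_n$ is convex, being a difference of up-sets. It is connected because it contains the path
$$(1,0,0)<(1,1,1)>(0,1,1)<(0,n,1)>(0,n,0),\tag{4}$$
and each of its points lies above a point of this path. Since $U\cap B_n=W\cup\{(1,n,0)\}^\uparrow$, Lemma 5(a) gives $r(I_n)\ge1$.

All the $I_n$ contain $(1,0,0)$. For $m<n$, any interval containing $I_m\cup I_n$ contains
$$(1,0,0),\qquad (0,m,0)\in I_m,\qquad (1,m,0)\in I_n,$$
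and so has rank zero by Lemma 5(b). By Lemma 3(a), $r_M$ is not Möbius invertible. ∎

### Proof of Theorem B

Take the same $M$ over $\mathbb Z^d$. Let $M'$ be its quotient that agrees with $M$ on the box $C=\{0,1,2\}^d$ and vanishes elsewhere. Then $r_{M'}$ equals $r_M$ on the finitely many intervals contained in $C$, and vanishes on all other intervals. Möbius inversion on that finite poset, extended by zero, gives an inverse of $r_{M'}$.

To present $M'$, add to the presentation of $M$ the relations $u=0$ in degrees $e_1\vee3e_i$ and $v=0$ in degrees $e_2\vee3e_i$, for $1\le i\le d$. Here the $e_i$ are the standard basis vectors. The degrees of a minimal presentation occur in every presentation, so the minimal grid $Q$ of $M'$ lies in $\{0,1,3\}^d$.

Let $I=I_2\cap C$. It contains the path (4) for $n=2$, so it is an interval as before. Lemma 5(a) gives $r_{M'}(I)\ge1$, and in particular $I\subseteq X$.

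The interval $I$ contains $(1,0,0)$, $(1,1,0)$ and $(0,2,0)$. Since $2\notin Q_2$, the point $(0,1,0)$ lies in the block of $(0,2,0)$, and hence in $\widehat I$. Lemma 5(b) now gives
$$r_{M'}(\widehat I)\le r_M(\widehat I)=0.$$
By Lemma 2, the inverse of $r_{M'}$ is not $\delta_Q$. ∎

### A tame counterexample with two parameters

The same lemmas recover [CKM, Theorem 2(i)]: for every $d\ge2$, there are tame modules over $\mathbb Z^d$ and $\mathbb R^d$ whose generalized rank is not Möbius invertible. Here *tame* means pulled back from a finite poset along an order-preserving map. Every $M(U,V,W)$ is tame, via the map $P\to\{0,1\}^3$ that records membership in $U$, $V$ and $W$. The following example is essentially dual to the one in [CKM].

For $j\in\mathbb Z$, let $a_j=(j,-j)$, and put
$$U=\{a_j:j\text{ even}\}^\uparrow,\qquad V=\{a_j:j\text{ odd}\}^\uparrow,\qquad W=\{a_i\vee a_j:j-i\ge2\}^\uparrow.$$
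We have $W\subseteq U\cap V$, because $a_i\vee a_j$ lies above both $a_i$ and $a_{i+1}$ when $j>i$. For $n\ge0$, let
$$I_n=\{a_j:j\le2n,\ j\text{ even}\}^\uparrow\ \cup\ \{a_j:j\ge2n+3,\ j\text{ odd}\}^\uparrow.$$
This is a nonempty up-set in a lattice, hence an interval, and it contains $a_0$. The two displayed up-sets meet inside $W$, so $r(I_n)\ge1$ by Lemma 5(a).

For $m<n$, the set $I_m\cup I_n$ contains $a_{2m+2}\in U\setminus V$, $a_{2m+3}\in V\setminus U$ and their join. The first two coordinates of this join sum to $1$, whereas on $W$ they sum to at least $2$. By Lemma 5(b), every interval containing $I_m\cup I_n$ has rank zero. Lemma 3(a) again rules out Möbius invertibility. ∎
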